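\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{construction}[equation]{Construction}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmaa*}{Theorem A$'$}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trd}{trd}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scrA}{\mathscr A}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrM}{\mathscr M}
\newcommand{\scrO}{\mathscr O}
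\newcommand{\scrS}{\mathscr S}
\newcommand{\scrT}{\mathscr T}
\newcommand{\scrU}{\mathscr U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defi}[1]{\textsf{\textit{#1}}}

\begin{document}

\title{The monoid of quadratic rings is determined by its identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voight's theorem on the existence and uniqueness of the monoid of quadratic algebras over a scheme. The product is a scheme of singular conics. Its associativity and uniqueness both follow from the fact that a functorial operation having the split algebra as identity is unique.
\end{abstract}

\maketitle

The rule $\Q[\sqrt{d}]*\Q[\sqrt{d'}]=\Q[\sqrt{dd'}]$ makes the separable quadratic $\Q$-algebras, taken up to isomorphism, into a group with identity $\Q\times\Q$. One may allow $d=0$ at the cost of getting only a monoid. Over a general base, square roots no longer suffice to describe quadratic algebras, but the monoid survives.

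A \defi{quadratic algebra} over a scheme $X$ is a sheaf of $\scrO_X$-algebras whose underlying module is locally free of rank $2$. It is \defi{split} if it is isomorphic to $\scrO_X\times\scrO_X$. We write $\Quad(X)$ for the set of isomorphism classes. The purpose of this article is to give a simple proof of the following theorem of Voight \cite[Theorem A]{Voight}.

\begin{thma*}
There is exactly one way to equip the sets $\Quad(X)$, for all schemes $X$, with binary operations $*$ so that the following hold.
\begin{enumerate}
\item Each $(\Quad(X),*)$ is a commutative monoid whose identity is the split algebra.
\item The operations commute with pullback along every morphism of schemes.
\item For separable quadratic algebras $S,T$ over a ring $R$, with standard involutions $\sigma,\tau$, the product $S*T$ is the class of the ring of invariants $(S\otimes_R T)^{\sigma\otimes\tau}$.
\end{enumerate}
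\end{thma*}

For free algebras, the product is given by formula \eqref{eq:w} below, which appears in Hahn \cite[pp.\ 42--43]{Hahn}. General constructions are due to Loos \cite{Loos}, through a tensor product of unital quadratic forms, and to Deligne \cite{Deligne}, by extending the \'etale case geometrically. (For these three sources we rely on the accounts in \cite{Voight,BG}.) Voight starts from the formula, checks that it is associative, computes its behavior under changes of basis, and glues. He then obtains uniqueness from (iii), by working over a polynomial ring. Later, Biesel and Gioia \cite[Section 8]{BG} realized $S*T$ as the discriminant algebra of $S\times T$, and Biesel \cite{Biesel} realized it as a norm along $R\to R\times R$.

Our proof has two parts. First, we define $\Spec(S*T)$ as the scheme of singular ternary quadratic forms extending the norms of $S$ and $T$. This definition involves no choices, so there is nothing to glue. Second, we prove a stronger form of uniqueness, which also makes it unnecessary to check associativity.

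An \defi{operation} in $r$ variables is a system of maps $F:\Quad(X)^r\to\Quad(X)$, one for each scheme $X$, commuting with pullback. Call it \defi{unital} if, for each $i$, we have $F(\scrS_1,\dots,\scrS_r)=\scrS_i$ whenever the $\scrS_j$ with $j\neq i$ are all split.

\begin{thmaa*}
For every $r\geq1$, any two unital operations in $r$ variables are equal.
\end{thmaa*}

The case $r=3$ gives associativity. The case $r=2$ gives uniqueness, and shows that commutativity, associativity, and (iii) are not needed as hypotheses.

One point in the proof of uniqueness needs care. In the arXiv version of \cite{Voight}, the passage from free algebras to arbitrary ones is made by restricting to an affine open cover. By itself this shows only that two candidates for the product are locally isomorphic, and locally isomorphic algebras need not be isomorphic: consider $\scrO_X\oplus\scrL$, with $\scrL$ an invertible ideal of square zero. Lemmas \ref{lem:hilb} and \ref{lem:pull} supply this step. They adapt the device by which Totaro \cite{Totaro} and Edidin--Graham \cite{EG} approximate a quotient stack, namely deleting a subset of high codimension from a vector bundle. Extension across codimension two also figures in Deligne's construction. The use of generic polynomials comes from Voight's proof, and a related uniqueness theorem, for discriminant algebras in rank at most $3$, is proved by Biesel and Gioia \cite{BGiso}.

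We construct the product in section 1 and prove Theorems A$'$ and A in section 2. Section 3, which is not needed for these theorems, deduces Voight's two further results on discriminants.

\section{Quadratic algebras}

We begin with notation and elementary facts. Rings are commutative, and a subscript $X'$ denotes pullback to $X'$.

Let $\scrS$ be a quadratic algebra over $X$. Since $1$ is nonzero in every fiber, $\scrS/\scrO_X$ is invertible. A \defi{generator} of $\scrS$ is a section $x$ such that $1,x$ is a basis. Generators exist locally, and they exist globally over the spectrum of a UFD, where every invertible module is free. The trace and determinant of multiplication by a section $u$ are written $\trd(u)$ and $\nrd(u)$. The standard involution is $\sigma(u)=\trd(u)-u$, and $\nrd(u)=u\sigma(u)$. The \defi{discriminant} of $u$ is $d(u)=(u-\sigma(u))^2$, so for scalars $a,b$ we have
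\begin{equation}\label{eq:scale}
d(au+b)=a^2d(u).
\end{equation}
A generator satisfies $x^2=tx-n$ with $t=\trd(x)$ and $n=\nrd(x)$, and then $d(x)=t^2-4n$. The algebra is separable if and only if $d(x)$ is a unit. It is split if $x^2-tx+n$ is a product of factors $x-a$ and $x-b$ with $a-b$ a unit, by the Chinese remainder theorem.

For a ternary quadratic form $q$, put $\la u,v\ra=q(u+v)-q(u)-q(v)$. The Gram determinant of $\la\ ,\ \ra$, viewed as an integer polynomial in the coefficients of $q$, is divisible by $2$. The quotient is the classical \defi{half-discriminant} $\Delta(q)$ (see \cite[IV.3]{Knus}). A change of basis multiplies $\Delta(q)$ by the square of its determinant, and $\Delta$ vanishes on a product of two linear forms. Indeed, both statements are polynomial identities over $\Z$, and both hold for the Gram determinant $2\Delta$.

\begin{construction}\label{cons}
Let $\scrS,\scrT$ be quadratic algebras over $X$, and let
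\[ \scrM=(\scrS\oplus\scrT)/\scrO_X\cdot(1,-1), \]
a locally free module of rank $3$. Inside the vector bundle of quadratic forms on $\scrM$, let $W$ be the closed subscheme of forms $q$ such that
\[ q|_{\scrS}=\nrd,\qquad q|_{\scrT}=\nrd,\qquad \Delta(q)=0. \]
Define $\scrS*\scrT$ to be the direct image of $\scrO_W$ on $X$.
\end{construction}

The tautological form on $W$ gives an $\scrO_X$-bilinear map
\begin{equation}\label{eq:pair}
\la\ ,\ \ra:\scrS\times\scrT\to\scrS*\scrT,\qquad\text{with}\quad \la u,1\ra=\trd(u),\quad \la 1,v\ra=\trd(v).
\end{equation}
Locally, choose generators $x$ of $\scrS$ and $y$ of $\scrT$, with $x^2=tx-n$ and $y^2=sy-m$. Then $1,x,y$ is a basis of $\scrM$. The first two conditions on $q$ prescribe all of its coefficients except $w=\la x,y\ra$, and the third is the vanishing of
\begin{equation}\label{eq:w}
-\Delta(q)=-\frac12\det\begin{pmatrix}2&t&s\\ t&2n&w\\ s&w&2m\end{pmatrix}
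=w^2-stw+(mt^2+ns^2-4nm).
\end{equation}
Thus $\scrS*\scrT$ is a quadratic algebra, locally with generator $w$ and relation \eqref{eq:w}. This is the formula of Hahn and Voight. (For $n=m=1$ it is also the polynomial in Fricke's commutator trace identity.)

\begin{prop}\label{prop:exist}
The product $*$ is a commutative unital operation satisfying \textup{(iii)}.
\end{prop}

\begin{proof}
Construction \ref{cons} is symmetric in $\scrS,\scrT$ and compatible with isomorphisms and pullback.

Let $\scrT=\scrO_X\times\scrO_X$, with global generator $y=(1,0)$, so that $s=1$ and $m=0$. The linear map $\la\,\cdot\,,y\ra:\scrS\to\scrS*\scrT$ sends $1$ to $1$. It sends a local generator $x$ to $w$, whose relation is now $w^2=tw-n$. So it is an isomorphism of algebras, and $*$ is unital.

Now let $S,T$ be as in (iii). For $u\in S$ and $v\in T$, put
\[ q(u,v)=\bigl(u\otimes1+1\otimes\tau(v)\bigr)\bigl(\sigma(u)\otimes1+1\otimes v\bigr)\in S\otimes_RT. \]
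Both linear factors vanish at $(1,-1)$, and their product restricts to the norms on $S$ and $T$. Hence $q$ is a point of $W$ with values in $S\otimes_RT$, that is, an algebra homomorphism $\phi:S*T\to S\otimes_RT$. Locally $\phi(w)=x\otimes y+\sigma(x)\otimes\tau(y)$.

To show that $\phi$ is an isomorphism onto the invariants, we may assume $R$ is local. Since $t^2-4n$ is a unit, so is one of $\trd(x)=t$ and $\trd(x+1)=t+2$. Thus we can choose $x$ with $t=1$, and likewise $y$ with $s=1$. In the basis $1,x,y,xy$ of $S\otimes_RT$ we then have $\phi(w)=1-x-y+2xy$, and $\sigma\otimes\tau$ sends $z=a+bx+cy+exy$ to
\[ z+(b+c+e)-(2b+e)x-(2c+e)y. \]
So $z$ is invariant exactly when $c=b$ and $e=-2b$. Therefore $1,\phi(w)$ is a basis of the invariants.
\end{proof}

\section{Proof of Theorems A$'$ and A}

We show that a unital operation must multiply discriminants, that discriminants determine quadratic algebras over a normal base, and that it is enough to consider a single normal base.

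\begin{lem}\label{lem:disc}
Let $F$ be a unital operation, and let $S_1,\dots,S_r$ be quadratic algebras over a ring $R$ with generators $x_1,\dots,x_r$. Then $F(S_1,\dots,S_r)$ has a generator of discriminant $d(x_1)\cdots d(x_r)$.
\end{lem}

\begin{proof}
By pullback, we may assume that $R=\Z[t_1,n_1,\dots,t_r,n_r]$ is a polynomial ring and $x_i^2=t_ix_i-n_i$. Put $d_i=t_i^2-4n_i$. Since $R$ is a UFD, $F(S_1,\dots,S_r)$ has a generator. Let $\delta\in R$ be its discriminant.

Embed $R$ in $R'=\Z[a_1,u_1^{\pm1},\dots,a_r,u_r^{\pm1}]$ by sending $t_i$ and $n_i$ to the sum and product of $a_i$ and $a_i+u_i$, so that $d_i=u_i^2$. Every $S_i$ splits over $R'$, and hence so does $F(S_1,\dots,S_r)$. The split algebra has a generator of discriminant $1$, so by \eqref{eq:scale}, $\delta$ is the square of a unit of $R'$. These units are the monomials $\pm\prod u_i^{k_i}$, and therefore
\[ \delta=d_1^{k_1}\cdots d_r^{k_r}. \]
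Here $k_i\geq0$, because $\delta$ is a polynomial in the $a_i$ and $u_i$.

Fix $i$ and specialize $(t_j,n_j)$ to $(1,0)$ for all $j\neq i$. These $S_j$ become split, so $F(S_1,\dots,S_r)$ becomes $S_i$, while $\delta$ becomes $d_i^{k_i}$. The only units of $\Z[t_i,n_i]$ are $\pm1$, so \eqref{eq:scale} gives $d_i^{k_i}=d_i$. Thus $k_i=1$.
\end{proof}

The next lemma is a global form of a classical fact about quadratic orders.

\begin{lem}\label{lem:normal}
Let $\scrA,\scrB$ be quadratic algebras over a normal integral scheme $Y$ whose function field $K$ has characteristic $0$. Suppose $Y$ is covered by affine opens on each of which $\scrA$ and $\scrB$ have generators with the same nonzero discriminant. Then $\scrA\simeq\scrB$.
\end{lem}

\begin{proof}
If $\delta$ is the common discriminant on one of these opens, then both generic fibers are isomorphic to $K[z]/(z^2-\delta)$. Fix such isomorphisms, so that $\scrA$ and $\scrB$ become subsheaves of one constant sheaf. On any open $\Spec R$ of the cover, let $x,y$ be the given generators, and write $y=ax+b$ with $a,b\in K$. By \eqref{eq:scale}, $a=\pm1$. Then $b=y\mp x$ is integral over $R$, so $b\in R$ and $R[x]=R[y]$. The two subsheaves are therefore equal.
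\end{proof}

For a scheme $X$, let $H(X)$ be the set of isomorphism classes of triples $(\scrS,x,y)$, where $\scrS$ is a quadratic algebra and $x,y$ are global sections such that $1,x,y$ span $\scrS$. This is the Hilbert scheme of two points in the plane, but we need only the following.

\begin{lem}\label{lem:hilb}
The functor $H$ is represented by a union of two intersecting open copies of $\A^4_\Z$. On each copy, the universal algebra $\scrU$ has a generator of discriminant $t^2-4n$, where $t,n$ are two of the coordinates.
\end{lem}

\begin{proof}
Triples have no nontrivial automorphisms, so $H$ is a Zariski sheaf. The conditions that $x$, respectively $y$, be a generator define two open subfunctors. They cover $H$, because $x,y$ span the invertible sheaf $\scrS/\scrO_X$, and they meet, because we may take $x=y$. The first is $\A^4_\Z$, with coordinates $t,n,a,b$ defined by $x^2=tx-n$ and $y=ax+b$. The second is symmetric. Finally, a Zariski sheaf covered by representable open subfunctors is representable \cite[Tag 01JJ]{Stacks}.
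\end{proof}

\begin{lem}\label{lem:pull}
For every quadratic algebra $\scrS$ over a scheme $X$, there is a morphism $X'\to X$ such that $\Quad(X)\to\Quad(X')$ is injective and $\scrS_{X'}$ is a pullback of $\scrU$.
\end{lem}

\begin{proof}
Let $V\to X$ be the vector bundle of pairs $(x,y)$ of sections of $\scrS$, and let $X'\subseteq V$ be the open subscheme where $1,x,y$ span. By the definition of $H$, the algebra $\scrS_{X'}$ is a pullback of $\scrU$.

Over an open $\Spec R\subseteq X$ on which $\scrS$ has a generator $z$, write $x=az+b$ and $y=cz+e$. There $V=\Spec R[a,b,c,e]$, and $X'$ is the locus where $a$ or $c$ is invertible. Comparing monomials gives
\[ R[a^{\pm1},b,c,e]\cap R[a,b,c^{\pm1},e]=R[a,b,c,e], \]
so over $\Spec R$ every function on $X'$ extends uniquely to $V$.

Now let $\scrA,\scrB$ be quadratic algebras over $X$, and let $f:\scrA_{X'}\to\scrB_{X'}$ be an isomorphism. Locally on $X$ it is given by a matrix of functions on $X'$, so it extends uniquely to a linear map $\scrA_V\to\scrB_V$. The same holds for $f^{-1}$. By uniqueness of extension of functions, these two maps are inverse algebra homomorphisms. Restricting to the zero section of $V$ gives $\scrA\simeq\scrB$.
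\end{proof}

\begin{proof}[Proof of Theorem A\/$'$]
Let $F,G$ be unital operations in $r$ variables, and let $\scrU_i$ be the pullback of $\scrU$ along the $i$th projection $H^r\to H$. By Lemma \ref{lem:hilb}, $H^r$ is covered by copies of $\A^{4r}_\Z$ with a point in common, so it is normal and integral. By Lemma \ref{lem:disc}, on each copy both $F(\scrU_1,\dots,\scrU_r)$ and $G(\scrU_1,\dots,\scrU_r)$ have a generator of discriminant $\prod(t_i^2-4n_i)\neq0$. By Lemma \ref{lem:normal}, they are equal in $\Quad(H^r)$.

Now let $\scrS_1,\dots,\scrS_r$ be quadratic algebras over any scheme $X$. Applying Lemma \ref{lem:pull} to each in turn, we obtain $X'\to X$ and $h:X'\to H^r$ such that $\Quad(X)\to\Quad(X')$ is injective and $(\scrS_i)_{X'}\simeq h^*\scrU_i$ for all $i$. Then
\[ F(\scrS_1,\dots,\scrS_r)_{X'}=h^*F(\scrU_1,\dots,\scrU_r)=h^*G(\scrU_1,\dots,\scrU_r)=G(\scrS_1,\dots,\scrS_r)_{X'}, \]
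and injectivity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{prop:exist} gives everything except associativity and uniqueness. Both $(\scrS_1*\scrS_2)*\scrS_3$ and $\scrS_1*(\scrS_2*\scrS_3)$ are unital operations in three variables, so they agree by Theorem A$'$. Any system satisfying (i) and (ii) is a unital operation in two variables, so it equals $*$ by the same theorem.
\end{proof}

\section{Discriminants}

We close by reading off \cite[Theorems B and C]{Voight} from Construction \ref{cons}.

Let $\Disc(X)$ be the monoid, under tensor product, of isomorphism classes of pairs $(d,\scrL)$, where $\scrL$ is invertible and $d:\scrL^{\otimes2}\to\scrO_X$ is a linear map which modulo $4$ is the square of a section of $\scrL^\vee/2\scrL^\vee$. A quadratic algebra $\scrS$ gives such a pair $\disc(\scrS)$, with $\scrL=\scrS/\scrO_X\simeq\bigwedge^2\scrS$ and $d(u\otimes u)=d(u)$. The required square root is the trace. We write $\Quad(X;\scrO_X)$ and $\Disc(X;\scrO_X)$ for the subsets on which $\scrL$ is trivial. For a submonoid $A$ of $B$, a sequence $A\to B\to C$ is \defi{exact} if $B\to C$ is onto, and $b,b'$ have the same image precisely when $ab=a'b'$ for some $a,a'\in A$.

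\begin{prop}\label{prop:B}
The maps $\Quad(X)\xrightarrow{\disc}\Disc(X)\to\Pic(X)$ are homomorphisms, functorial in $X$, and $\disc$ is surjective when $X$ is affine. The sequences
\[ \Quad(X;\scrO_X)\to\Quad(X)\to\Pic(X),\qquad \Disc(X;\scrO_X)\to\Disc(X)\to\Pic(X) \]
are exact.
\end{prop}

\begin{proof}
Functoriality is clear. The pairing \eqref{eq:pair} induces an isomorphism
\[ (\scrS/\scrO_X)\otimes(\scrT/\scrO_X)\to(\scrS*\scrT)/\scrO_X,\qquad x\otimes y\mapsto w, \]
and \eqref{eq:w} gives $d(w)=d(x)d(y)$. So $\disc$ is a homomorphism. If $X$ is affine and $(d,\scrL)$ is given, write $d=t\otimes t-4n$ with $t:\scrL\to\scrO_X$ and $n:\scrL^{\otimes2}\to\scrO_X$. The rule $uv=t(u)v-n(u\otimes v)$ for $u,v\in\scrL$ makes $\scrO_X\oplus\scrL$ a quadratic algebra with this discriminant.

Let $N(\scrL)=\scrO_X\oplus\scrL$, with $\scrL$ an ideal of square zero. These algebras show that both maps to $\Pic(X)$ are onto. If $\scrT=N(\scrO_X)$, with global generator $y$ satisfying $y^2=0$, then $\la 1,y\ra=0$ and $w^2=0$. Hence $\la\,\cdot\,,y\ra$ induces an isomorphism $N(\scrS/\scrO_X)\simeq\scrS*N(\scrO_X)$. So two algebras with the same class in $\Pic(X)$ become equal on multiplication by $N(\scrO_X)$. In $\Disc(X)$, multiplication by $(0,\scrO_X)$ has the same effect. The converse implications are immediate.
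\end{proof}

For a ring $R$, let $R[4]=\{m\in R:4m=0\}$, let $\wp(R)[4]$ be the set of elements of $R[4]$ of the form $r+r^2$, and let $\AS(R)=R[4]/\wp(R)[4]$. The proof below shows that $\wp(R)[4]$ is a subgroup. For $m\in R[4]$ put $A_m=R[y]/(y^2-y+m)$.

\begin{prop}
The map $m\mapsto A_m$ embeds $\AS(R)$ in the monoid $\Quad(\Spec R)$. There is a unique action of $\AS(R)$ on each fiber of $\disc$ compatible with this embedding, namely multiplication. On the fiber over $(d,R)$, every $m\in R[4]$ with $dm=0$ acts trivially.
\end{prop}

\begin{proof}
With $d=t^2-4n$, formula \eqref{eq:w} gives
\[ R[x]/(x^2-tx+n)*A_m=R[w]/(w^2-tw+n+dm). \]
Since $A_m$ has discriminant $1$, we get $A_{m'}*A_m=A_{m'+m}$, and multiplication by $A_m$ preserves the fibers of $\disc$ by Proposition \ref{prop:B}. The displayed formula also proves the last assertion. Finally, $A_m$ is split if and only if $y^2-y+m$ has a root $r\in R$, since the roots $r$ and $1-r$ then differ by an element of square $1-4m=1$. A root exists exactly when $-m\in\wp(R)[4]$. The kernel of $m\mapsto A_m$ is closed under negation, so it equals $\wp(R)[4]$.
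\end{proof}

\end{document}
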